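# A short proof of the Andreucci–Tedeev decay estimate for doubly nonlinear diffusion with inhomogeneous density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreucci and Tedeev proved an $L^1$–$L^\infty$ estimate for $\rho u_t=\operatorname{div}(u^{m-1}|\nabla u|^{p-2}\nabla u)$ on noncompact manifolds. We give a short, self-contained proof with no iteration, which treats slow and fast diffusion together and needs fewer hypotheses. We let a truncation level rise linearly in time. A single weak-type inequality then shows that the $L^2$ energy above this level vanishes in finite time.

## 1. The result

Let $M$ be a complete connected Riemannian manifold of dimension $N$ and infinite volume, with Riemannian measure $\mu$. Let $d(x)$ be the distance to a fixed point, $B_r=\{d\le r\}$, and $V(r)=\mu(B_r)$. Let $\rho:[0,\infty)\to(0,\infty)$ be nonincreasing, and put $d\nu=\rho(d(x))\,d\mu$. For $1<p<N$ we consider nonnegative solutions of

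$$\rho(d(x))\,u_t=\operatorname{div}\big(u^{m-1}|\nabla u|^{p-2}\nabla u\big),\qquad u(0)=u_0, \tag{1}$$

with mass $Q=\int u_0\,d\nu\in(0,\infty)$. The datum may also be a measure. As in [1], solutions are limits of solutions of Dirichlet problems (see Section 2). Set

$$\delta=p+m-3,\qquad V_\rho(R)=\rho(R)V(R),\qquad \psi(R)=V_\rho(R)^{\delta}\rho(R)R^p,\qquad G(z)=\int_0^z\frac{d\xi}{V^{-1}(\xi)^p}.$$

Our hypotheses involve constants $C_0\ge1$ and $0\le\alpha<p$.

- **(H1)** $|\partial U|\ge C_0^{-1}\mu(U)/V^{-1}(\mu(U))$ for every bounded smooth domain $U$. By summing over components, this also holds for disconnected $U$.
- **(H2)** $G(V(r))\le C_0V(r)/r^p$ for all $r>0$.
- **(H3)** $r^N/V(r)$ is nondecreasing.
- **(H4)** $\rho(r)r^\alpha\le C_0\,\rho(R)R^\alpha$ for $0<r\le R$.

**Theorem 1.** *Assume (H1)–(H4) and*

$$(N-\alpha)\delta+p-\alpha>0. \tag{2}$$

*There is $\gamma_0=\gamma_0(N,p,m,\alpha,C_0)>0$ such that, for all $t,R>0$,*

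$$\psi(R)\le\gamma_0\,t\,Q^{\delta}\quad\Longrightarrow\quad \|u(t)\|_\infty\le \frac{Q}{V_\rho(R)}.$$

*In particular, if $\psi$ is a bijection of $(0,\infty)$, then*

$$\|u(t)\|_\infty\le \frac{Q}{V_\rho\big(\psi^{-1}(\gamma_0tQ^\delta)\big)}\qquad\text{for all }t>0. \tag{3}$$

Estimate (3) is the main theorem of Andreucci and Tedeev [1, Theorem 1.5]. Their assumptions, numbered as in the arXiv version, imply ours:

- Their (1.5) and (1.10) give (H1), their (1.8) is (H2), and their (1.9) gives (H3).
- Their (1.12) says that $\rho(r)r^{\alpha_2}$ is nondecreasing for $r>1$, where $0<\alpha_2<p$. This gives (H4) with $\alpha=\alpha_2$ and constant $\rho(0)/\rho(2)$.
- If $\delta>0$, then (2) is automatic. If $\delta<0$, they assume $(N-\alpha_1)\delta+p-\alpha_2>0$ with $\alpha_1<\alpha_2$, which implies (2).

### Previous proofs

To my knowledge, the only previous proof of the full theorem is the one in [1]. It starts from a weighted Sobolev inequality and a Hardy inequality, both obtained by symmetrization. From these it derives two Faber–Krahn inequalities and two Gagliardo–Nirenberg inequalities, one of each for either sign of $\delta$. It then runs two nested iterations: the first absorbs a gradient term, and the second is De Giorgi's. The Sobolev and Hardy inequalities were later given a streamlined proof in [3].

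Other arguments cover special cases. For $\delta>0$, compactly supported data and large times, the same decay rate is derived in [2] from finite speed of propagation. For $\rho\equiv1$ and manifolds with a Euclidean-type Sobolev inequality, Sürig [11] proves power decay whenever $N\delta+p>0$. Following Bonforte, Cipriani, Grillo and Vázquez, he avoids iteration by using a family of logarithmic Sobolev inequalities and an $L^{r(t)}$ norm with $r(t)\to\infty$. In the present setting that Sobolev inequality can fail, and the decay need not be a power.

### What is new

The proof below uses the equation only through the mass bound and the basic $L^2$ inequality for $(u-k)_+$. It uses the geometry only through one bound on the measure of a level set, which we prove from the coarea formula. This replaces the whole chain of embeddings in [1]. One scalar differential inequality replaces both iterations.

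The statement is also stronger than that of [1]. We drop the assumption (1.14) that the density be close to the critical threshold. We also drop (1.6), (1.7), (1.11), (1.13) and the monotonicity condition in (1.5). The range (2) is larger, and it includes $\delta=0$.

Section 5 shows that the same argument gives the other sup estimate of [1], the universal bound. We do not discuss the results of [1] on supports.

The underlying ideas have classical sources. Inequality (7) is an instance of Maz'ya's isocapacitary estimate [7]; see [6] for manifolds. The passage from a weak-type bound to a differential inequality is in the spirit of Nash [8] and of [5]. Differential inequalities were used in place of De Giorgi's iteration by Tilli [12] for elliptic equations, and by Perthame and Vasseur [9] with time-dependent levels. A rising level acts as an absorption term, so the last step resembles the energy method for finite-time extinction [4].

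Below, $p'=p/(p-1)$. In Sections 2–4, $C$ denotes constants depending only on $N,p,m,\alpha,C_0$. We put

$$\theta=\frac{N-\alpha}{N-p}>1,\qquad\text{so that (2) reads}\qquad \theta(1+\delta)>1 .$$

## 2. Solutions and the two standard inequalities

Let $q=(1+\delta)/(p-1)>0$. The flux in (1) is understood as $\mathbf F=q^{1-p}|\nabla u^q|^{p-2}\nabla u^q$. A *Dirichlet solution* on a bounded domain $\Omega$ is a function $u\ge0$ with

$$u(0)\in L^2(\Omega),\qquad u\in C([0,\infty);L^1(\Omega)),\qquad u^q\in L^p_{\rm loc}((0,\infty);W^{1,p}_0(\Omega)),$$

such that, for $0<t_1<t_2$ and all bounded $\varphi\in W_0^{1,p}(\Omega)$,

$$\int (u(t_2)-u(t_1))\,\varphi\,d\nu=-\int_{t_1}^{t_2}\!\!\int \mathbf F\cdot\nabla\varphi\,d\mu\,dt .$$

We extend $u$ by zero outside $\Omega$.

As in [1, Section 1.1], a *solution of* (1) is a limit $u\in C((0,\infty);L^1_{\rm loc}(M))$ of Dirichlet solutions on domains exhausting $M$, whose data approximate $u_0$. The convergence may be almost everywhere or in distributions. All we need from the approximating data is that their masses are at most $2Q$; any other fixed multiple of $Q$ would work equally well.

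For fixed $R$, Theorem 1 asserts a constant upper bound on a set $M\times[t_R,\infty)$. Such a bound passes to these limits. So it suffices to treat Dirichlet solutions with initial mass at most $2Q$.

These satisfy, for $k>0$ and $0\le t_1<t_2$,

$$\int u(t_2)\,d\nu\le 2Q, \tag{4}$$

$$\int (u(t_2)-k)_+^2\,d\nu+2\int_{t_1}^{t_2}\!\!\int_{\{u>k\}}u^{m-1}|\nabla u|^p\,d\mu\,dt\le\int (u(t_1)-k)_+^2\,d\nu<\infty. \tag{5}$$

For completeness we recall the usual verification. For $0<a<b$, define $\Phi$ by $\Phi(0)=0$ and $\Phi'(z)=\min\{(z-a)_+,\,b-a\}$. Then $\Phi'(u)$ is a bounded Lipschitz function of $u^q$ that vanishes at $0$. It is therefore an admissible test function at almost every time. By convexity,

$$\int\frac{\Phi(u(t))-\Phi(u(t-h))}{h}\,d\nu\le\int\frac{u(t)-u(t-h)}{h}\,\Phi'(u(t))\,d\nu=-\int\Big(\frac1h\int_{t-h}^t\mathbf F\Big)\cdot\nabla\Phi'(u(t))\,d\mu .$$

Integrate over $(t_1,t_2)$ with $t_1>0$, and let $h\downarrow0$. The averages of $\mathbf F$ converge in $L^{p'}$, so

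$$\int\Phi(u(t_2))\,d\nu+\int_{t_1}^{t_2}\!\!\int_{\{a<u<b\}}u^{m-1}|\nabla u|^p\,d\mu\,dt\le\int\Phi(u(t_1))\,d\nu .$$

By continuity this also holds for $t_1=0$. Taking $a=k$ and $b\to\infty$ gives (5). Taking $t_1=0$ and $b=2a$, dividing by $a$ and letting $a\downarrow0$ gives (4).

## 3. The measure of a level set

**Lemma 2.** *For all $R>0$ and $f\in W^{1,p}(M)$,*

$$\min\Big\{1,\frac{\nu\{f>1\}}{V_\rho(R)}\Big\}\le C\Big(\frac{R^p}{V(R)}\int|\nabla f|^p\,d\mu\Big)^{\theta}. \tag{6}$$

*Proof.* By density and Fatou's lemma, we may assume $f\in C_c^\infty(M)$. We may also assume that $\mu\{f>1\}=V(r)$ with $r>0$. We first show that

$$G(V(r))\le C\int|\nabla f|^p\,d\mu. \tag{7}$$

For $0<s\le1$, put

$$z(s)=\mu\{f>s\},\qquad \Gamma(s)=G(z(s)),\qquad I(s)=\int_{\{f=s\}}|\nabla f|^{p-1}.$$

By Sard's theorem and the coarea formula, almost every $s$ is a regular value and satisfies $\int_{\{f=s\}}|\nabla f|^{-1}\le -z'(s)$. For such $s$, (H1) and Hölder's inequality give

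$$C_0^{-1}\frac{z}{V^{-1}(z)}\le|\{f=s\}|\le I^{1/p}(-z')^{1/p'} .$$

Multiply by $V^{-1}(z)^{1-p}$, and use (H2) and $\Gamma'=z'/V^{-1}(z)^p$. This gives

$$C_0^{-2}\,\Gamma\le I^{1/p}(-\Gamma')^{1/p'} .$$

Now divide by $\Gamma$, integrate over $(0,1)$, and apply Hölder's inequality and the coarea formula. Since $\Gamma^{1-p'}$ is nondecreasing,

$$C_0^{-2}\le\|\nabla f\|_p\Big(\int_0^1\frac{-\Gamma'}{\Gamma^{p'}}\,ds\Big)^{1/p'}\le (p-1)^{1/p'}\,\|\nabla f\|_p\,\Gamma(1)^{-1/p}.$$

This is (7).

The integrand defining $G$ is decreasing, so $G(V(s))\ge V(s)/s^p$ for every $s>0$. If $r\ge R$, then (7) gives $V(R)/R^p\le C\|\nabla f\|_p^p$, and (6) follows.

Suppose that $r<R$. Since $\rho$ is nonincreasing, $B_r$ has the largest $\nu$-measure among sets of volume $V(r)$. Thus

$$\nu\{f>1\}\le\nu(B_r)=\int_0^{V(r)}\rho(V^{-1}(\xi))\,d\xi. \tag{8}$$

By (H4), $\rho(s)\le C_0\rho(r)r^ps^{-p}$ for $s\le r$. Together with (H2), this gives

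$$\nu\{f>1\}\le C_0\,\rho(r)r^p\,G(V(r))\le C_0^2\,V_\rho(r).$$

Finally, $p\theta=\alpha+N(\theta-1)$, so (H3) and (H4) give

$$V_\rho(r)\Big(\frac{r^p}{V(r)}\Big)^{\theta}=\rho(r)r^\alpha\Big(\frac{r^N}{V(r)}\Big)^{\theta-1}\le C_0\,V_\rho(R)\Big(\frac{R^p}{V(R)}\Big)^{\theta}.$$

Since $V(r)/r^p\le C\|\nabla f\|_p^p$ by (7), the last two displays give (6). ∎

## 4. Proof of Theorem 1

Fix $t,R>0$ and rescale:

$$K=\frac{Q}{2V_\rho(R)},\qquad v(\tau)=\frac{u(t\tau)}{K},\qquad \bar\nu=\frac{\nu}{V_\rho(R)},\qquad \varepsilon=\frac{\rho(R)R^p}{tK^\delta}=\frac{2^\delta\psi(R)}{tQ^\delta}.$$

We must show that $v(1)\le2$ when $\varepsilon$ is small. By (4), $\int v(\tau)\,d\bar\nu\le4$.

For $0\le\tau\le1$, let $w=(v-1-\tau)_+$ be the part of $v$ above the rising level $1+\tau$, and put

$$y(\tau)=\int w^2\,d\bar\nu,\qquad L(\tau)=\int w\,d\bar\nu\le4,\qquad D(\tau)=\frac{R^p}{\varepsilon V(R)}\int_{\{w>0\}}v^{m-1}|\nabla v|^p\,d\mu .$$

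The goal is $y(1)=0$.

**Step 1: $L$ and $D$ make $y$ decrease.** Let $0\le\sigma<\tau\le1$. Apply (5) between the times $t\sigma$ and $t\tau$ with $k=K(1+\sigma)$, and divide by $K^2V_\rho(R)$. We have

$$(v(\tau)-1-\sigma)_+^2\ge w(\tau)^2+2(\tau-\sigma)w(\tau),$$

and $\{v>1+\sigma\}\supset\{w>0\}$ at all times in $[\sigma,\tau]$. Therefore

$$y(\tau)+2(\tau-\sigma)L(\tau)+2\int_\sigma^\tau D\le y(\sigma).$$

So $y$ is nonincreasing. Dividing by $\tau-\sigma$ and letting $\sigma\uparrow\tau$ gives

$$-y'\ge 2(L+D)\qquad\text{a.e. in }(0,1). \tag{9}$$

**Step 2: $L$ and $D$ control $y$.** Fix a time at which $v^q\in W^{1,p}_0(\Omega)$. For $s>0$, apply Lemma 2 to

$$f=\min\{(3w/s-1)_+,\,2\}.$$

The set $\{f>1\}$ contains $\{w>s\}$. It is contained in $\{v>1\}$, so its $\bar\nu$-measure is at most $4$. The minimum in (6) can therefore be dropped at the cost of a factor $4$.

The gradient of $f$ equals $(3/s)\nabla v$ on $\{s/3<w<s\}$ and vanishes almost everywhere else. On that set, $(1+s)/3\le v\le2(1+s)$. Hence

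$$\bar\nu\{w>s\}\le C\big(\varepsilon D\,s^{-p}(1+s)^{1-m}\big)^\theta .$$

Now $y=2\int_0^\infty s\,\bar\nu\{w>s\}\,ds$ and $L=\int_0^\infty\bar\nu\{w>s\}\,ds$. Splitting the first integral at any $\lambda>0$ gives

$$y\le2\lambda L+C(\varepsilon D)^\theta J(\lambda),\qquad J(\lambda)=\int_\lambda^\infty s^{1-p\theta}(1+s)^{(1-m)\theta}\,ds. \tag{10}$$

For large $s$ the integrand is comparable to $s^{1-(2+\delta)\theta}$, and $(2+\delta)\theta=\theta+(1+\delta)\theta>2$. Thus

$$J(\lambda)\le C\lambda^{-p\theta}\quad\text{for }\lambda\le1,\qquad J(\lambda)\le C\lambda^{2-(2+\delta)\theta}\quad\text{for }\lambda\ge\tfrac1{16}. \tag{11}$$

**Step 3: $y$ vanishes by time $1$.** Since $\theta>1$ and $\theta(1+\delta)>1$, we can fix $\beta>0$ with

$$\theta\big(1-(p+1)\beta\big)\ge1,\qquad \theta(1+\delta-\beta)\ge1 .$$

Put

$$g(z)=\frac4\beta\max\{z^{1-\beta},z^{1+\beta}\},\qquad\text{so that}\qquad\int_0^\infty\frac{dz}{g(z)}=\frac12 .$$

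We claim that there is $\varepsilon_0=\varepsilon_0(N,p,m,\alpha,C_0)>0$ such that, if $\varepsilon\le\varepsilon_0$, then

$$L+D\ge g(y)\qquad\text{at almost every time with }y>0. \tag{12}$$

Suppose that $L+D<g(y)$ at a time where (10) holds. We choose $\lambda$ so that $2\lambda L\le y/2$, and apply (10) and (11).

- If $y\le1$, take $\lambda=y/(4g(y))=\beta y^\beta/16$. Then
$$y\le C\varepsilon^\theta\, y^{\theta(1-(p+1)\beta)}\le C\varepsilon^\theta y .$$
- If $y>1$, take $\lambda=y/16$, recalling that $L\le4$. Then
$$y\le C\varepsilon^\theta\, y^{2-\theta(1+\delta-\beta)}\le C\varepsilon^\theta y .$$

Both conclusions are impossible once $C\varepsilon^\theta<1$. This proves (12).

Let $\varepsilon\le\varepsilon_0$, and suppose that $y(1)>0$. Then $y>0$ on $[0,1]$, and the function

$$\tau\mapsto\int_0^{y(\tau)}\frac{dz}{g(z)}$$

is nonincreasing with values in $[0,\tfrac12]$. By (9) and (12), its derivative is at most $-2$ almost everywhere. It therefore drops by at least $2$ on $[0,1]$, a contradiction.

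Hence $y(1)=0$, that is, $u(t)\le2K=Q/V_\rho(R)$. This proves Theorem 1 with $\gamma_0=2^{-\delta}\varepsilon_0$. ∎

**Remarks.**

1. The density in (1) need not be radial or monotone. It is enough that it be positive and bounded above by a constant multiple of $\rho(d(x))$, with $\nu$ and $Q$ defined by the true density. Indeed, (4), (5) and (6) remain valid. This covers [1, Remark 1.4].

2. Section 4 uses the geometry only through (6). If $\rho\equiv1$ and the Euclidean-type Sobolev inequality holds (see [10] for background), then Chebyshev's inequality gives (6) with $\alpha=0$ and $R^N$ in place of $V(R)$. For the solutions considered here, Section 4 alone then gives the estimate of [11]:
$$\|u(t)\|_\infty\le C\,Q^{p/(N\delta+p)}\,t^{-N/(N\delta+p)}\qquad(N\delta+p>0).$$

## 5. A by-product: the universal bound

The same argument proves [1, Theorem 1.7]. In this section constants may depend on $M$ and $\rho$, but not on $u$.

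**Theorem 3.** *Assume (H1)–(H3) and $\delta>0$. Suppose that $\rho(r)\le C_0r^{-\eta}$ for $r>1$, with $\eta>p$. Then $\|u(t)\|_\infty\le Ct^{-1/\delta}$ for all $t>0$.*

*Proof.* By (H2), $G(V(r))$ is comparable to $V(r)/r^p$. For $r\le1$ it is therefore comparable to $r^{N-p}$. For $r\ge1$ it lies between $G(V(1))$ and $Cr^{N-p}$, by (H3). Consequently, for every exponent $\theta$ close enough to $1$, on either side,

$$\rho(r)r^p\le C\min\{r^p,r^{p-\eta}\}\le C\,G(V(r))^{\theta-1}\qquad\text{for all }r>0 .$$

Hence $\rho(V^{-1}(\xi))\le CG(\xi)^{\theta-1}G'(\xi)$. Inequalities (7) and (8) did not use (H4), and they now give

$$\nu\{f>1\}\le C\Big(\int|\nabla f|^p\,d\mu\Big)^\theta. \tag{13}$$

Fix two such exponents $\theta_-<1<\theta_+$ with $(2+\delta)\theta_->2$. Then fix $\beta>0$ with

$$\theta_-\big(1+(p+1)\beta\big)\le1\le\theta_+\big(1-(p+1)\beta\big).$$

For $\varepsilon>0$, repeat Section 4 with

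$$K=(\varepsilon t)^{-1/\delta},\qquad\bar\nu=\nu,\qquad D=\varepsilon^{-1}\int_{\{w>0\}}v^{m-1}|\nabla v|^p\,d\mu .$$

Step 1 is unchanged. With (13) in place of (6), Step 2 holds for both exponents $\theta_\pm$ and needs no mass bound.

In Step 3, take $\lambda=y/(4g(y))\le1$ in both cases. Use $\theta_+$ if $y\le1$ and $\theta_-$ if $y>1$. If $L+D<g(y)$, then (10) and (11) give

$$y\le C\varepsilon^{\theta_\pm}\,y^{\theta_\pm(1\mp(p+1)\beta)}\le C\varepsilon^{\theta_\pm}y .$$

So (12) holds for a small fixed $\varepsilon$ independent of $u$ and $t$. As before, $u(t)\le2K=2(\varepsilon t)^{-1/\delta}$. ∎

## References

[1] D. Andreucci, A. F. Tedeev, *Asymptotic properties of solutions to the Cauchy problem for degenerate parabolic equations with inhomogeneous density on manifolds*, arXiv:2008.12666.

[2] D. Andreucci, A. F. Tedeev, *Long time behavior of solutions of degenerate parabolic equations with inhomogeneous density on manifolds*, arXiv:1905.10803.

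[3] D. Andreucci, A. F. Tedeev, *Some remarks on the Sobolev inequality in Riemannian manifolds*, arXiv:2103.09736.

[4] S. N. Antontsev, J. I. Díaz, S. Shmarev, *Energy Methods for Free Boundary Problems*, Birkhäuser, 2002.

[5] D. Bakry, T. Coulhon, M. Ledoux, L. Saloff-Coste, *Sobolev inequalities in disguise*, Indiana Univ. Math. J. 44 (1995), 1033–1074.

[6] A. Grigor'yan, *Isoperimetric inequalities and capacities on Riemannian manifolds*, in The Maz'ya Anniversary Collection, Vol. 1, Birkhäuser, 1999.

[7] V. G. Maz'ya, *Sobolev Spaces*, Springer, 1985.

[8] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958), 931–954.

[9] B. Perthame, A. Vasseur, *Regularization in Keller–Segel type systems and the De Giorgi method*, Commun. Math. Sci. 10 (2012), 463–476.

[10] L. Saloff-Coste, *Aspects of Sobolev-Type Inequalities*, Cambridge University Press, 2002.

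[11] P. Sürig, *Long time upper bounds for solutions of Leibenson's equation on Riemannian manifolds*, arXiv:2604.23227.

[12] P. Tilli, *Remarks on the Hölder continuity of solutions to elliptic equations in divergence form*, Calc. Var. Partial Differential Equations 25 (2006), 395–401.
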